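\documentclass[12pt, reqno]{amsart}

\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\def\alp{{\alpha}}
\def\del{{\delta}}
\def\Del{{\Delta}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bT{\mathbb T}
\def\fM{\mathfrak M}
\def\fS{\mathfrak S}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cJ{\mathcal J}
\def\cM{\mathcal M}
\def\cP{\mathcal P}

\begin{document}
\title{A short proof of the linear bound in Waring's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from classical estimates, of the theorem of Chow and
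Dietmann that $G(k) \ll k$.
\end{abstract}

\maketitle

\section{Introduction}

Waring's problem, as it is now studied, asks for the smallest number $G(k)$ of
positive $k^{\mathrm{th}}$ powers that suffice to represent every large integer
as a sum. Counting shows that $G(k) > k$ when $k \ge 2$. In the other direction,
Vinogradov \cite{Vin1935} replaced the exponential bound of Hardy and Littlewood
\cite{HL1925} by $O(k \log k)$, and that order of magnitude stood for ninety
years. The smooth number methods of Vaughan \cite{Vau1989} and Wooley
\cite{Woo1992} led eventually to the estimate
\[
G(k) \le \lceil k(\log k + 4.20032) \rceil
\]
of Br\"udern and Wooley \cite{BW2023}. Recently Chow and Dietmann \cite{CD}
removed the logarithm, proving that $G(k) \ll k$. Davidson \cite{Dav1} has
developed their method to obtain $G(k) < 6.873k$, and has extended it to number
fields \cite{Dav2}. Explicit linear bounds are also the subject of a preprint of
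Wooley \cite{Woo2026}.

We give a simpler proof of the Chow--Dietmann theorem, including their lower
bound of the expected order for the number of representations.

\begin{thm}
\label{MainThm}
For every $k \in \bN$,
\[
G(k) \le 700k.
\]
In fact, each large integer $N$ is a sum of $700k$ positive $k^{\mathrm{th}}$
powers in $\gg_k N^{699}$ ways.
\end{thm}

The constant has been sacrificed wherever this shortens the argument.

\subsection*{Methods}

We quote two classical results from the circle method: Vinogradov's estimate for
Weyl sums, and the evaluation of the major arcs. With these, Theorem
\ref{MainThm} follows quickly from a variant of \cite[Theorem 1.2]{CD}.

\begin{thm}
\label{MeanValue}
Let $k \ge 2$ and $s = 676k$. For every large $Q$, there is a set
$\cA \subseteq [1,Q] \cap \bZ$ with
\[
\# \cA \gg_k Q, \qquad
\int_\bT \Bigl| \sum_{n \in \cA} e(\alp n^k) \Bigr|^s \d \alp
\ll_k Q^{s-k+2/k^3}.
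\]
\end{thm}

The underlying idea, `factors and fibres', is due to Chow and Dietmann. A Weyl
sum over products of many primes is a sum of shorter Weyl sums evaluated at
$m^k \alp$, and the size of $m$ is at our disposal. The original sum can be large
at only a few points of each fibre of $\alp \mapsto m^k \alp$, because
$n^k/m^k$ has low degree modulo $1$ on suitable progressions.

Like Davidson \cite[\S 4]{Dav1}, we use this in a recursion for moments, treating
small and large values separately. Suppose that the $s^{\mathrm{th}}$ moment of a
sum of length $X$ is at most about $X^{s-k+\Del}$. One more variable then lowers
$\Del$ by a constant multiple of $(\Del/k)^{3/4}$, where the iteration in
\cite{Vau1989} gains a multiple of $\Del/k$. This is why $O(k)$ variables suffice.

Our proof is simpler than those in \cite{CD, Dav1} in three respects.
\begin{enumerate}[(i)]
\item In both papers, the summands not coprime to $m$ are removed by
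inclusion--exclusion. This adds a further term to the recursion, which is handled
by induction on the number of prime factors. We sort the summands by their
greatest common divisor with $m$, and a single use of H\"older's inequality pays
for the common factor (Lemma \ref{shorten}). This is the main new step. What
remains is an induction on $s$ alone, starting from the trivial bound.
\item A pointwise bound and the Cauchy--Schwarz argument of Hal\'asz and
Montgomery \cite{Mon1969} replace the spectral analysis of Gram matrices. For the
pointwise bound we use a fixed power of $m$ as the common difference, and then
pick a suitable coefficient, instead of constructing a modulus prime by prime.
\item We finish in Vinogradov's manner, as in \cite[Chapter 5]{Vau1997}. No
estimates for smooth Weyl sums are needed, nor any pruning, nor any major arc
approximation to the restricted sum.
\end{enumerate}
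We have not been able to consult \cite{Woo2026}, so there may be overlap with it.

\subsection*{Notation}
Put $\bT = \bR/\bZ$ and $e(x) = e^{2 \pi i x}$. From here on, implied constants
and the meaning of `large' may depend on $k$, and on the parameters $D, s, u$,
which in our applications are bounded in terms of $k$.

\section{Setup}
\label{setup}

Theorem \ref{MainThm} is trivial for $k = 1$, so let $k \ge 2$. Put
$R = 2000k^5$, let $Y$ be large, and let $Y_1, \ldots, Y_R$ be powers of two with
\begin{equation}
\label{sizes}
Y^{1 - 1/(3R)} \le Y_1 < Y_2 < \cdots < Y_R \le Y.
\end{equation}
All estimates will be uniform in this choice. Let $\cP_i$ be the set of primes in
$(Y_i/2, Y_i]$. These sets are disjoint, and their elements exceed $Y^{1/3}$,
which exceeds $k$. For $0 \le r \le R$, define
\[
X_r = Y_1 \cdots Y_r, \qquad
F_r(\alp) = \sum_{p_1 \in \cP_1} \cdots \sum_{p_r \in \cP_r}
e(\alp (p_1 \cdots p_r)^k),
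\]
so that $X_0 = 1$ and $F_0(\alp) = e(\alp)$. The products $p_1 \cdots p_r$ are
distinct and at most $X_r$, so $|F_r| \le X_r$.

Here are the two results that we quote.

\begin{lem}[Vinogradov's estimate]
\label{Vinogradov}
Let $2 \le j \le D$ be integers, and let $\psi$ be a real polynomial of degree at
most $D$. Suppose that the coefficient of $y^j$ in $\psi(y)$ lies within $q^{-2}$
of a reduced fraction with denominator $q$, where $V \ge 1$ and
$V^{1/5} \le q \le V^{j - 1/5}$. Then
\[
\sum_{1 \le y \le V} e(\psi(y)) \ll V^{1 - 1/(10D^3)}.
\]
\end{lem}

\begin{proof}
The classical form of Vinogradov's mean value theorem is enough for this, see
\cite[\S 5.2]{Vau1997}. It is quickest to read it off from
\cite[Theorem 1.5]{Woo2012}, by which the sum is
\[
\ll_\eps V^{1+\eps} (q^{-1} + V^{-1} + qV^{-j})^{1/(2D(D-1))}
\]
for every $\eps > 0$. The bracket is at most $3V^{-1/5}$.
\end{proof}

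\begin{lem}[Major arcs]
\label{major}
Let $N$ be a large integer, and put
\[
P = \lfloor N^{1/k} \rfloor, \qquad f(\alp) = \sum_{1 \le x \le P} e(\alp x^k).
\]
Let $\fM$ be the set of $\alp \in \bT$ such that $|q \alp - a| \le P/(2kN)$ for
some coprime integers $a, q$ with $1 \le q \le P/(2k)$. Then, for integers
$u \ge 4k$ and $n \in [N/2, N]$,
\[
\int_\fM f(\alp)^u e(-n \alp) \d \alp \gg P^{u-k}.
\]
\end{lem}

\begin{proof}
The integral is real, by symmetry. By \cite[Theorem 4.4]{Vau1997} it equals
\[
\frac{\Gamma(1+1/k)^u}{\Gamma(u/k)} \fS_u(n) n^{u/k-1} + o(N^{u/k-1}),
\]
uniformly for $1 \le n \le N$, and by \cite[Theorem 4.6]{Vau1997} the singular
series satisfies $\fS_u(n) \gg 1$.
\end{proof}

\section{Counting large values on a fibre}
\label{fibres}

Throughout this section $X$ is large, $t$ is an integer with $1 \le t \le k$, and
\begin{equation}
\label{Wdef}
\del_t = \frac{t^3}{45k^3}, \qquad W = X^{\del_t}.
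\end{equation}
Further, $m \le X^{1/(5t)}$ is a product, possibly empty, of at most $R$ distinct
primes greater than $k$.

\begin{lem}
\label{pointwise}
If $q \mid m^k$, $q > W^6$ and $(a,q) = 1$, then
\[
K(a/q) := \sum_{\substack{1 \le n \le X \\ (n,m) = 1}} e(an^k/q)
\ll \frac{X}{W^3}.
\]
\end{lem}

\begin{proof}
Put $L = X^{1/5}$ and $H = m^t$, so that $m \le H \le L$ and $W^3 \le L$.

Suppose first that $q \le L^3$. Let $S(b)$ be the sum of $e(bx^k/q)$ over
$x \in (\bZ/q\bZ)^\times$. This group is a product of at most $R$ cyclic groups,
so the number $\rho$ of solutions to $x^k = 1$ in it is at most $k^R$. We have
$S(b) = S(a)$ for the $\varphi(q)/\rho$ classes $b = ax^k$ with $x$ a unit. Hence
\[
\frac{\varphi(q)}{\rho} |S(a)|^2 \le \sum_{b \bmod q} |S(b)|^2
= q \rho \varphi(q),
\]
which gives the familiar bound $S(a) \ll q^{1/2}$. In a block of $qm$ consecutive
integers, those coprime to $m$ cover the reduced classes modulo $q$ exactly
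$\varphi(qm)/\varphi(q) \le m$ times each. Therefore
\[
K(a/q) \ll \frac{X}{q} |S(a)| + qm \ll \frac{X}{q^{1/2}} + \frac XL
\ll \frac X{W^3}.
\]

Now suppose that $q > L^3$. Put $D = \lfloor k/t \rfloor$ and $V = X/H$, noting
that $L^4 \le V \le L^5$. Splitting into progressions modulo $H$ gives
\begin{equation}
\label{progressions}
K(a/q) = \sum_{\substack{-H < x \le 0 \\ (x,m) = 1}} \ \sum_{1 \le y \le V}
e \left( \frac{a(x+Hy)^k}{q} \right) + O(H).
\end{equation}
For $0 \le i \le k$, the coefficient of $y^i$ in the phase is
$a \binom ki x^{k-i} H^i/q$. The primes dividing $q$ divide $m$ and exceed $k$,
so its reduced denominator is
\[
q_i := q/(q,H^i).
\]
Use this formula to define $q_i$ for all $i \ge 0$. If $i > D$ then
$m^k \mid H^i$ and $q_i = 1$, so the terms of degree greater than $D$ can be
deleted from the phase.

Let $j$ be the largest index with $q_j > L$. Since $q_0 > L^3$, and
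$q_{i+1} \ge q_i/L$ for all $i$, we have $2 \le j \le D$ and
\[
V^{1/5} \le L < q_j \le L^2 \le V.
\]
Thus Lemma \ref{Vinogradov} applies to each inner sum in \eqref{progressions},
and
\[
K(a/q) \ll H V^{1 - 1/(10D^3)} \le X^{1 - 2t^3/(25k^3)} \le X/W^3. \qedhere
\]
\end{proof}

We deduce our substitute for \cite[Proposition 3.2]{CD}.

\begin{prop}
\label{count}
Let $d \mid m$, let $\cB$ be a set of positive integers $n \le X$ which all
satisfy $(n,m) = d$, and put $T(\alp) = \sum_{n \in \cB} e(\alp n^k)$. Then, for
each $\alp \in \bT$,
\[
\# \{ j \bmod m^k : |T(\alp + j/m^k)| \ge 2^{-R} X/W \} \ll d^k W^8.
\]
\end{prop}

\begin{proof}
Call the set on the left $\cJ$, and put $J = \# \cJ$. We begin with the case
$d = 1$. For suitable complex numbers $z_j$ of modulus $1$,
\[
\frac{JX}{2^R W} \le \sum_{j \in \cJ} z_j T(\alp + j/m^k)
\le \sum_{\substack{1 \le n \le X \\ (n,m) = 1}}
\Bigl| \sum_{j \in \cJ} z_j e(jn^k/m^k) \Bigr|.
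\]
By Cauchy--Schwarz,
\[
\frac{J^2 X^2}{W^2} \ll X \sum_{i,j \in \cJ}
\Bigl| K \Bigl( \frac{i-j}{m^k} \Bigr) \Bigr|.
\]
The number of divisors of $m^k$ is $O(1)$. So, given $i$, there are $O(W^6)$
classes $j$ for which $(i-j)/m^k$ has reduced denominator at most $W^6$. We use
$|K| \le X$ for these, and Lemma \ref{pointwise} for the rest, to get
\[
J^2/W^2 \ll JW^6 + J^2/W^3.
\]
As $W$ is large, it follows that $J \ll W^8$.

In general, let $T'$ be the sum formed with the set $\{ n/d : n \in \cB \}$,
whose elements are at most $X$ and coprime to $m/d$. Then
\[
T(\alp + j/m^k) = T'(d^k \alp + j/(m/d)^k).
\]
By the first case, with $m/d$ in place of $m$ and with the same $X$ and $W$, the
set $\cJ$ lies in $O(W^8)$ classes modulo $(m/d)^k$. Each of these comprises
$d^k$ classes modulo $m^k$.
\end{proof}

\section{The shortening inequality}

On the set where $F_r$ is large, we can bound its moments by those of a shorter
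sum.

\begin{lem}
\label{shorten}
Let $1 \le h \le r \le R$, $1 \le t \le k$ and $s \ge k+1$ be integers. Put
$X = X_r$ and $Z = X_r/X_h$, and assume that $Z \le X^{1/(5t)}$. With $W$ as in
\eqref{Wdef}, let
\[
E = \{ \alp \in \bT : |F_r(\alp)| \ge X/W \}.
\]
Then
\[
\int_E |F_r(\alp)|^s \d \alp \ll W^8 Z^{s-k} \int_\bT |F_h(\alp)|^s \d \alp.
\]
\end{lem}

\begin{proof}
Let $\cM = \{ p_{h+1} \cdots p_r : p_i \in \cP_i \}$. Its elements lie in
$[2^{-R}Z, Z]$, and satisfy the hypotheses placed on $m$ in \S \ref{fibres}. For
$m \in \cM$ and $d \mid m$, put
\[
T_{m,d}(\alp) = \sum_{\substack{l \in \cM \\ (l,m) = d}} F_h(l^k \alp),
\qquad
E_{m,d} = \{ \alp \in \bT : |T_{m,d}(\alp)| \ge 2^{-R} X/W \}.
\]
The sets $\cP_i$ are disjoint, so $T_{m,d}$ consists of exactly those terms
$e(\alp n^k)$ of $F_r$ for which $(n,m) = d$. In particular, Proposition
\ref{count} applies to it. The function $F_h(m^k \alp)$ is invariant under the
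translations $\alp \mapsto \alp + j/m^k$, and averaging over these gives
\begin{align}
\notag
\int_{E_{m,d}} |F_h(m^k \alp)|^s \d \alp
&= \int_\bT \frac{\# \{ j \bmod m^k : \alp + j/m^k \in E_{m,d} \}}{m^k}
|F_h(m^k \alp)|^s \d \alp \\
\label{average}
&\ll W^8 (d/Z)^k \int_\bT |F_h(\alp)|^s \d \alp.
\end{align}

Now fix $\alp \in E$. For each $m \in \cM$ we have
$F_r = \sum_{d \mid m} T_{m,d}$, a sum of at most $2^R$ terms. We can therefore
choose a divisor $d(m)$ of $m$ such that
\[
|T_{m,d(m)}(\alp)| \ge 2^{-R} |F_r(\alp)|,
\]
and then $\alp \in E_{m,d(m)}$. Let $m_0 \in \cM$ be such that $d_0 = d(m_0)$ is
as large as possible. At most $Z/d_0$ values of $l$ occur in the definition of
$T_{m_0,d_0}$. So H\"older's inequality, followed by the maximality of $d_0$,
gives
\[
|F_r(\alp)|^s \ll (Z/d_0)^{s-1} \sum_{l \in \cM} |F_h(l^k \alp)|^s
\le \sum_{m \in \cM} (Z/d(m))^{s-1} |F_h(m^k \alp)|^s.
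\]
Thus every $\alp \in E$ satisfies
\[
|F_r(\alp)|^s \ll \sum_{m \in \cM} \sum_{d \mid m}
(Z/d)^{s-1} 1_{E_{m,d}}(\alp) |F_h(m^k \alp)|^s.
\]
Integrating, and using \eqref{average}, we obtain
\[
\int_E |F_r(\alp)|^s \d \alp \ll
W^8 \sum_{m \in \cM} \sum_{d \mid m} (Z/d)^{s-1-k}
\int_\bT |F_h(\alp)|^s \d \alp.
\]
The double sum has at most $2^R Z$ terms, and each is at most $Z^{s-1-k}$ because
$s \ge k+1$.
\end{proof}

\section{The mean value estimate}

In this section we prove Theorem \ref{MeanValue}. Call a pair $(s, \Del)$
\emph{admissible} if
\[
\int_\bT |F_r(\alp)|^s \d \alp \ll Y^{ks} X_r^{s-k+\Del}
\qquad (0 \le r \le R),
\]
uniformly for large $Y$ and all choices \eqref{sizes}. The factor $Y^{ks}$ allows
for rounding, and will be harmless because $R$ is large. The pair $(s,k)$ is
always admissible, since $|F_r| \le X_r$, and an admissible pair remains so if
$\Del$ is increased.

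\begin{prop}
\label{step}
Let $s \ge k+1$ and $1 \le t \le k$ be integers, and let
$t^4/k^3 \le \Del \le k$. If $(s, \Del)$ is admissible, then so is
$(s+1, \Del - \del_t)$.
\end{prop}

\begin{proof}
The required bound is trivial for $r = 0$, so let $r \ge 1$ and $X = X_r$. Take
the least $h$ for which $Z = X_r/X_h$ is at most $X^{1/(5t)}$. Then
$1 \le h \le r$, and $ZY > X^{1/(5t)}$ by minimality. Let $W$ and $E$ be as in
Lemma \ref{shorten}. Since $\Del/(5t) \ge 9 \del_t$ and $\Del \le k$, we have
\begin{equation}
\label{gain}
Z^{-\Del} \le Y^k W^{-9}.
\end{equation}

The small values contribute
\[
\int_{\bT \setminus E} |F_r(\alp)|^{s+1} \d \alp
\le \frac XW \int_\bT |F_r(\alp)|^s \d \alp
\ll Y^{ks} X^{s+1-k+\Del} W^{-1}.
\]
For the large values we use $|F_r| \le X$, Lemma \ref{shorten}, the hypothesis
for $F_h$, and finally \eqref{gain}. This gives
\begin{align*}
\int_E |F_r(\alp)|^{s+1} \d \alp
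&\ll X \cdot W^8 Z^{s-k} \cdot Y^{ks} (X/Z)^{s-k+\Del} \\
&\le Y^{k(s+1)} X^{s+1-k+\Del} W^{-1}.
\end{align*}
Add the two bounds, and recall that $W = X^{\del_t}$.
\end{proof}

\begin{cor}
\label{final}
The pair $(676k, 1/k^3)$ is admissible.
\end{cor}

\begin{proof}
Suppose that $(s, (t+1)^4/k^3)$ is admissible, where $s \ge k+1$ and
$1 \le t < k$. At the cost of increasing $s$ by one each time, Proposition
\ref{step} lets us repeatedly replace $\Del$ by
$\max \{ \Del - \del_t, t^4/k^3 \}$. As
\[
\frac{(t+1)^4 - t^4}{k^3} \le \frac{15t^3}{k^3} = 675 \del_t,
\]
we find that $(s + 675, t^4/k^3)$ is admissible. Start from the pair
$(k+675, k)$, and apply this for $t = k-1, k-2, \ldots, 1$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MeanValue}]
Put $Y = Q^{1/R}$. Let $\cA \subseteq [1,Q]$ consist of the integers
\[
v p_1 \cdots p_R \qquad (p_i \in \cP_i, \quad 1 \le v \le Q/X_R),
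\]
as $(Y_1, \ldots, Y_R)$ runs through all choices \eqref{sizes}. (A short
unrestricted cofactor $v$ is also used in \cite[\S 2]{Dav1}.) We have
$1 \le Q/X_R \le Y^{1/3} < p_1 < \cdots < p_R$, so an element of $\cA$ determines
the $p_i$, the $Y_i$ and $v$. There are $\asymp (\log Y)^R$ choices
\eqref{sizes}. By Chebyshev's bound $\# \cP_i \gg Y_i/\log Y$, each supplies
$\gg Q/(\log Y)^R$ elements. Hence $\# \cA \gg Q$.

The exponential sum over $\cA$ is a sum of $O(Y^{1/3} (\log Y)^R)$, and so of at
most $Y$, functions of the form $F_R(v^k \alp)$. By Minkowski's inequality,
Corollary \ref{final} and the bound $X_R \le Q$,
\[
\int_\bT \Bigl| \sum_{n \in \cA} e(\alp n^k) \Bigr|^s \d \alp
\ll Y^{(k+1)s} Q^{s-k+1/k^3}.
\]
Finally $(k+1)s \le 2000k^2 = R/k^3$, so $Y^{(k+1)s} \le Q^{1/k^3}$.
\end{proof}

\section{The circle method}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $N$ be large, let $P$, $f$ and $\fM$ be as in Lemma \ref{major}, and put
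\[
s = 676k, \qquad u = 24k, \qquad Q = P/(2s).
\]
Take $\cA$ from Theorem \ref{MeanValue}, and write
$F(\alp) = \sum_{n \in \cA} e(\alp n^k)$. The integral
\[
\int_\bT f(\alp)^u F(\alp)^s e(-N \alp) \d \alp
\]
counts those representations of $N$ by $700k$ positive $k^{\mathrm{th}}$ powers
in which the last $s$ variables lie in $\cA$.

On the major arcs we expand $F^s$. If $n_1, \ldots, n_s \in \cA$ then
$N - n_1^k - \cdots - n_s^k$ lies in $[N/2, N]$, so Lemma \ref{major} gives
\[
\int_\fM f(\alp)^u F(\alp)^s e(-N \alp) \d \alp
\gg (\# \cA)^s P^{u-k} \gg P^{s+u-k}.
\]

Now let $\alp \notin \fM$. By Dirichlet's theorem, there are coprime integers
$a, q$ with $1 \le q \le 2kN/P$ and $|q \alp - a| \le P/(2kN) \le 1/q$.
Necessarily $q > P/(2k)$, so $P^{1/5} \le q \le P^{k-1/5}$. Lemma
\ref{Vinogradov}, with $j = D = k$, shows that $f(\alp) \ll P^{1 - 1/(10k^3)}$.
Since $u/10 > 2$, Theorem \ref{MeanValue} now gives
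\[
\int_{\bT \setminus \fM} |f(\alp)|^u |F(\alp)|^s \d \alp
\ll P^{u - u/(10k^3)} P^{s-k+2/k^3} = o(P^{s+u-k}).
\]
The number of representations is therefore $\gg P^{699k} \gg N^{699}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW2023}
J. Br\"udern and T. D. Wooley, \emph{On Waring's problem for larger powers},
J. Reine Angew. Math. \textbf{805} (2023), 115--142.

\bibitem{CD}
S. Chow and R. Dietmann, \emph{A linear bound in Waring's problem},
preprint (2026), arXiv:2611.29821.

\bibitem{Dav1}
M. Davidson, \emph{Linear bounds and restricted moments in Waring's problem},
preprint (2026), arXiv:2611.38306.

\bibitem{Dav2}
M. Davidson, \emph{Efficient differencing and linear bounds in the
Waring--Siegel problem}, preprint (2026), arXiv:2611.38310.

\bibitem{HL1925}
G. H. Hardy and J. E. Littlewood, \emph{Some problems of `Partitio Numerorum'
(VI): Further researches in Waring's problem}, Math. Z. \textbf{23} (1925),
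1--37.

\bibitem{Mon1969}
H. L. Montgomery, \emph{Mean and large values of Dirichlet polynomials},
Invent. Math. \textbf{8} (1969), 334--345.

\bibitem{Vau1989}
R. C. Vaughan, \emph{A new iterative method in Waring's problem},
Acta Math. \textbf{162} (1989), 1--71.

\bibitem{Vau1997}
R. C. Vaughan, \emph{The Hardy--Littlewood method}, second edition,
Cambridge Tracts in Mathematics \textbf{125}, Cambridge University Press, 1997.

\bibitem{Vin1935}
I. M. Vinogradov, \emph{On Waring's problem},
Ann. of Math. (2) \textbf{36} (1935), 395--405.

\bibitem{Woo1992}
T. D. Wooley, \emph{Large improvements in Waring's problem},
Ann. of Math. (2) \textbf{135} (1992), 131--164.

\bibitem{Woo2012}
T. D. Wooley, \emph{Vinogradov's mean value theorem via efficient congruencing},
Ann. of Math. (2) \textbf{175} (2012), 1575--1627.

\bibitem{Woo2026}
T. D. Wooley, \emph{Explicit linear bounds in Waring's problem},
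preprint (2026), Hexagon:2611.01301.

\end{thebibliography}

\end{document}
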